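# Order parameter and certified detection for crystallized dipolar bosons in lattices of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an inequality, with optimal constants, that bounds all natural occupations of a bosonic state by the atom-number fluctuations in single-shot images. It holds for any particle number, dimension and temperature, and without a restriction to a few orbitals. The inequality leads to an order parameter that survives the thermodynamic limit. For one-dimensional dipolar bosons with $\nu$ atoms per lattice site, we prove in the continuum model that this order parameter approaches $1$, $1-1/\nu$ and $0$ in the superfluid, Mott and crystal regimes. These values can be certified from a number of images that is independent of the system size. We also prove that a large crystal does not have the unit occupations found for a few particles.

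---

Dipolar atoms and molecules allow long-range interactions to be studied under well-controlled conditions [1]. In one dimension, strong dipolar repulsion arranges the particles into a chain [2,3]. Dipolar solids in optical lattices can now be imaged atom by atom [4], and such single-shot images carry information on correlations and fragmentation [5,6].

Chatterjee and Lode [7] proposed to distinguish the superfluid (SF), the Mott insulator (MI) and the crystal state (CS) by the purity $\Delta$ of the one-body density matrix. For six bosons in three wells, they found numerically that the variance of single shots resembles $\Delta$. Later work examined correlation functions [8], the distinction from fermionization [9], detection through full distribution functions [10] and quench dynamics [11]. These are few-body computations, and Ref. [10] explicitly leaves the thermodynamic limit open. They give no general relation between images and natural occupations.

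Some exact constraints are known. Pitaevskii and Stringari bounded the momentum distribution from below in terms of the condensate fraction and the structure factor [12,13]. Tennie, Vedral and Schilling, extending a result of Tóth, showed that no occupation of $N$ hard-core bosons on $S$ sites exceeds $N(S-N+1)/S$ [14]. That setting has one orbital and at most one atom per site, so it excludes crystallization inside a well. Sakmann *et al.* showed by examples that number fluctuations alone do not determine fragmentation [15].

In this work, we show that single shots nevertheless bound the whole occupation spectrum from above, in every state. This inequality, Theorem 3, is our central result. We use it to establish the three regimes in arbitrarily large lattices and to obtain a detection protocol with guaranteed error bars. All results are analytic, and the proofs are in the Supplementary Information.

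We consider the model of Ref. [7] in recoil units,

$$
H=\sum_{i=1}^N h_i+g\sum_{i<l}\big[c\,\delta(x_i-x_l)+w(|x_i-x_l|)\big],\qquad w(r)=\frac1{r^3+\alpha},\tag{1}
$$

where $h=-\partial_x^2+V\cos^2x$ acts on $[0,\pi S]$ with hard walls. The lattice has $S$ wells of depth $V\ge0$ and integer filling $\nu=N/S\ge2$. The dipolar strength is $g$. The contact coefficient $c>0$ and the cutoff $\alpha>0$ are fixed.

By the SF, MI and CS regimes we mean small $g$, large $V$ and large $g$, respectively. We determine the order parameter deep inside each regime. We do not locate the boundaries between the regimes or prove that they are sharp transitions. Constants $C$ may depend on $\nu,c,\alpha$ and on any parameter said to be fixed, but never on $N$.

Let $\gamma$ be the reduced one-body density matrix, with trace $N$ and natural occupations $\lambda_1\ge\lambda_2\ge\dots$. The order parameter of Ref. [7] is $\Delta=\sum_k(\lambda_k/N)^2$. Its proposed values are $1$ (SF), $1/S$ (MI) and $1/N$ (CS), and the last two merge as $N\to\infty$. We define instead the *excess fractions*

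$$
\Omega_m=\frac1N\sum_k(\lambda_k-m)_+,\qquad m=1,2,\dots,\tag{2}
$$

where $t_+=\max(t,0)$. Our order parameter is $\Omega_1$, the fraction of atoms in excess of one per orbital.

**Theorem 1.** The ground state of Eq. (1) has the following properties.

(a) *Superfluid.* For fixed $V$,
$$1-\Omega_1\le C\,(g^{1/3}+N^{-2/3}).$$

(b) *Mott insulator.* For fixed $g>0$ and all $V$ above a threshold independent of $N$,
$$\Big|\Omega_1-\Big(1-\frac1\nu\Big)\Big|+\frac1N\sum_{k\le S}|\lambda_k-\nu|\le C\,V^{-1/8}.$$

(c) *Crystal.* If $(\pi/\nu)^3>2\alpha$ and $g\ge1$,
$$\Omega_1\le C\,\big(g^{-1/2}+V/g+1/N\big)^{1/4}.$$

The limit $N\to\infty$ can be taken first in all three bounds, and the three values remain distinct. The condition in (c) says that the mean spacing lies outside the soft core of $w$. For the value $\alpha=0.05$ used in Ref. [7], it covers all fillings $\nu\le6$.

The value $\Delta=1/N$ was obtained from a crystal with $N$ orbitals of unit occupation. Kościk found corrections to this picture for trapped chains within the harmonic approximation [16]. We show that in a large system the picture fails entirely.

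**Theorem 2.** Fix $V$ and let $(\pi/\nu)^3>2\alpha$. For all sufficiently large $g$ and all $N\ge g$, the ground state obeys

$$
\frac1N\sum_{k\le N}\lambda_k\le\frac{C}{(\ln g)^{1/8}}.\tag{3}
$$

The $N$ leading orbitals thus hold a vanishing fraction of the atoms. The neighbors of an atom record its position accurately, while long-wavelength phonons spread that position over a wider range. Each atom is therefore distributed incoherently over many orbitals. The effect needs a long chain and does not conflict with the few-body data. It leaves $\Omega_1$ unchanged, because $\Omega_1$ ignores occupations below one.

We now turn to detection. One might try to retain $\Delta$ by rescaling it to $N\Delta$, but this quantity cannot be measured with a fixed number of shots. Take $N$ singly occupied orbitals, and with probability $p$ replace this state by a condensate in a superposition of them. Then $N\Delta=1+p^2(N-1)$, which reaches the Mott value $\nu$ at $p=\sqrt{(\nu-1)/(N-1)}$. Any measurement needs of order $1/p\sim\sqrt N$ copies to notice the replacement. By contrast, $\Omega_1$ changes by at most $p$.

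To measure $\Omega_m$, divide the image into cells and let $n_j$ be the atom number in cell $j$. Define

$$
\mathcal D_m=\frac1N\sum_j\langle|n_j-m|\rangle\ \le\ \mathcal V_m=\frac1N\sum_j\langle(n_j-m)^2\rangle .\tag{4}
$$

When the cells hold $m$ atoms on average, $\mathcal V_m$ is the single-shot variance per atom of the binned images.

**Theorem 3.** For every pure or mixed state of $N$ bosons, every finite partition into cells and every integer $m\ge1$,

$$
\boxed{\ \sum_{\lambda_k>m}\frac{(\lambda_k-m)^2}{2m(m+1)+(2m+1)(\lambda_k-m)}\ \le\ \sum_j\langle|n_j-m|\rangle\ }\tag{5}
$$

Neither $2m(m+1)$ nor $2m+1$ can be replaced by a smaller constant.

No Hamiltonian enters Eq. (5), and a cell may contain infinitely many orbitals. Its first consequence is a rigorous relation between $\Delta$ and the single-shot variance,

$$
\sqrt\Delta\le(2m+1)\,\mathcal V_m+\sqrt{(2m+1)/N}.\tag{6}
$$

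Its second consequence is an upper bound on $\Omega_m$. A lower bound cannot come from position images alone, because random phases imprinted on small pixels destroy coherence without changing the images. It suffices to add the fraction $\mathcal F_r$ of atoms in the $r$ lowest levels of $h$, which is accessible by band mapping [17]. For every state and every $r$,

$$
\mathcal F_r-\frac{mr}N\le\Omega_m\le\sqrt{2(m+1)\mathcal D_m},\qquad \Omega_1\le1-\frac1\nu+\frac{\Omega_\nu}\nu .\tag{7}
$$

We prove Theorem 1 by showing that these measurable bounds close in each regime:

| Regime | Measured signature | Certified $\Omega_1$ |
|---|---|---|
| SF | $\mathcal F_r\to1$ with $r/N\to0$ | $1$ |
| MI | $\mathcal F_S\to1$, and $\mathcal D_\nu\to0$ with the wells as cells | $1-1/\nu$ |
| CS | $\mathcal D_1\to0$ with cells of length $\pi/\nu$ | $0$ |

Position images alone certify the crystal value. The offset of the cells can be drawn at random for each shot, so the crystal need not be pinned.

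The statistical cost does not grow with the system. With at most $2N/m$ cells, each shot gives an unbiased estimate of $\mathcal D_m$ in $[0,3]$. By Hoeffding's inequality [18], the mean of $N_{\rm shots}$ independent shots errs by more than $\epsilon$ with probability at most $2\exp(-2N_{\rm shots}\epsilon^2/9)$. The same bound holds for $\mathcal F_r$. Assigning a mean fraction $\epsilon'$ of the atoms to wrong cells changes $\mathcal D_m$ by at most $2\epsilon'$. Resolving the mean interparticle distance therefore suffices to certify the crystal value in a lattice of any size.

---

# Supplementary Information

Section S1 proves Theorem 3 and Eqs. (6) and (7). Section S2 uses them to prove Theorem 1. Section S3 proves Theorem 2.

## S1. Bounding the natural occupations with single shots

For a one-body operator $M$, write $\hat M=\sum_iM_i$, so that $\langle\hat M\rangle=\operatorname{tr}M\gamma$. We take the state to be a vector $\Psi$, purifying it with an ancilla if necessary. Everything in this section also holds if the atom number fluctuates within a bounded range, with $N$ its mean.

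### Moving an atom out of a cell

Let $P$ project onto one cell and put $n=\hat P$. Let $\Psi_<$, $\Psi_\le$ and $\Psi_>$ be the components of $\Psi$ with $n<m$, $n\le m$ and $n>m$. Set

$$d_+=\langle(n-m)_+\rangle,\qquad d_-=\langle(m-n)_+\rangle,\qquad d=d_++d_-.$$

**Lemma 1.** Let $M=MP$ have finite rank. Then

$$
|\langle\hat M\rangle|^2\le\langle n\rangle\operatorname{tr}M^\dagger\gamma M,\qquad
|\langle\Psi|\hat M\Psi_>\rangle|^2\le(m+1)\,d_+\operatorname{tr}M^\dagger\gamma M.\tag{S1}
$$

If also $PM=0$, then

$$
|\langle\Psi|\hat M\Psi_\le\rangle|^2\le m\,d_-\operatorname{tr}M^\dagger(\gamma+1)M.\tag{S2}
$$

*Proof.* For any vector $\Phi$ we have $\langle\Psi|\hat M\Phi\rangle=\sum_i\langle M_i^\dagger\Psi|P_i\Phi\rangle$. By Cauchy–Schwarz, its squared modulus is at most $\langle\Phi|n|\Phi\rangle\operatorname{tr}M^\dagger\gamma M$. This gives Eq. (S1), since $t\le(m+1)(t-m)$ for $t\ge m+1$.

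If $PM=0$, then $\hat M$ lowers $n$ by exactly one. Hence $\langle\Psi|\hat M\Psi_\le\rangle=\langle\Psi_<|\hat M\Psi_\le\rangle$, and $\|\Psi_<\|^2\le d_-$. For $i\ne l$ put $T_{il}=M_i^\dagger P_l$, so that $M_i^\dagger M_l=T_{li}^\dagger T_{il}$. Applying $X^\dagger Y+Y^\dagger X\le X^\dagger X+Y^\dagger Y$ to each pair gives

$$
\hat M^\dagger\hat M\le\widehat{M^\dagger M}+\sum_{i\ne l}T_{il}^\dagger T_{il}
=\widehat{M^\dagger M}+n\,\widehat{MM^\dagger}.
$$

Here $\widehat{M^\dagger M}\le n\operatorname{tr}M^\dagger M$, while $\widehat{MM^\dagger}$ is nonnegative and commutes with $n$. Thus $\|\hat M\Psi_\le\|^2\le m\operatorname{tr}M^\dagger(\gamma+1)M$. ∎

### Proof of the inequality

Define

$$R=(m+1)\gamma+m(\gamma+1),\qquad F=(\gamma-m)_+R^{-1}.$$

The operator $F$ is nonnegative, has finite rank and commutes with $\gamma$. The left side of Eq. (5) is

$$Z=\operatorname{tr}F(\gamma-m)=\operatorname{tr}FRF.$$

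For one cell, put $X=\operatorname{tr}PF\gamma FP$ and $Y=\operatorname{tr}PF(\gamma+1)FP$. We claim that

$$
\operatorname{tr}PF(\gamma-m)\le\sqrt{d\,[(m+1)X+mY]}.\tag{S3}
$$

The brackets add up to $Z$ when summed over the cells. By Cauchy–Schwarz, Eq. (S3) therefore implies $Z\le(Z\sum_jd_j)^{1/2}$, which is Eq. (5).

Suppose first that $\langle n\rangle\ge m+1$. Then $\langle n\rangle\le(m+1)d$. The first bound in Eq. (S1) with $M=FP$ proves the claim, because $\operatorname{tr}PF\ge0$.

Now let $\langle n\rangle<m+1$. Split $FP=B+M$ with $B=PFP$ and $M=(1-P)FP$. Since $\hat B$ commutes with $n$,

$$
\operatorname{tr}PF\gamma=\langle\Psi|\widehat{FP}\,\Psi_>\rangle+\langle\Psi_\le|\hat B\Psi_\le\rangle+\langle\Psi|\hat M\Psi_\le\rangle .
$$

The middle term is at most $m\operatorname{tr}B=m\operatorname{tr}PF$. Lemma 1 then gives

$$
\operatorname{tr}PF(\gamma-m)\le\sqrt{(m+1)d_+X}+\sqrt{m\,d_-\operatorname{tr}M^\dagger(\gamma+1)M}.
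$$

We have $(\gamma+1)F\ge(m+1)F$, because $F$ vanishes on occupations below $m$. We also have $P(\gamma+1)P\le(m+2)P$, because $\operatorname{tr}P\gamma<m+1$. Therefore

$$
\operatorname{tr}M^\dagger(\gamma+1)M=Y-2\operatorname{tr}B(\gamma+1)F+\operatorname{tr}B(\gamma+1)B\le Y-m\operatorname{tr}B^2\le Y.
$$

One more use of Cauchy–Schwarz gives Eq. (S3). ∎

### Optimality of the constants

Take $S$ cells with one orbital each and annihilation operators $b_j$.

*The constant $2m(m+1)$.* Consider $\Psi\propto|m,\dots,m\rangle+\epsilon\sum_{i\ne j}|i^+j^-\rangle$, where the number state $|i^+j^-\rangle$ has one atom moved from $j$ to $i$. By symmetry $\langle n_j\rangle=m$. To leading order in $\epsilon$,

$$
\lambda_1-m=2\epsilon(S-1)\sqrt{m(m+1)},\qquad\sum_j\langle|n_j-m|\rangle=2\epsilon^2S(S-1).
$$

As $\epsilon\to0$, the ratio of the two sides of Eq. (5) tends to $1-1/S$, and only the first constant contributes. Letting $S\to\infty$ shows that it is optimal.

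*The constant $2m+1$.* Put every cell in the state

$$
\sqrt{1-\sigma^2}\,|m\rangle+\frac{\sigma}{\sqrt{2m+1}}\Big(\sqrt{m+1}\,|m+1\rangle+\sqrt m\,|m-1\rangle\Big).
$$

The right side of Eq. (5) is $S\sigma^2$, whereas $\lambda_1\ge S\langle b_j\rangle^2=S(2m+1)\sigma^2(1-\sigma^2)$. Letting $S\to\infty$ and then $\sigma\to0$ shows that the second constant is optimal. The same example shows that the coefficient of $\mathcal V_m$ in Eq. (6) is optimal. ∎

### Consequences for the order parameters

Since $(\lambda-m)^2\ge(\lambda-2m-1)(\lambda+1)$, Eq. (5) implies

$$\sum_k(\lambda_k-2m-1)_+\le(2m+1)N\mathcal D_m.$$

Write $\lambda_k=\min(\lambda_k,2m+1)+(\lambda_k-2m-1)_+$. The triangle inequality in $\ell^2$ then gives Eq. (6).

The denominators in Eq. (5) are at most $2(m+1)\lambda_k$, so Cauchy–Schwarz gives $\Omega_m^2\le2(m+1)\mathcal D_m$. The lower bound in Eq. (7) follows from $N\mathcal F_r\le\sum_{k\le r}\lambda_k\le mr+N\Omega_m$. The last bound follows by summing $(\lambda-1)_+\le(1-1/\nu)\lambda+(\lambda-\nu)_+/\nu$ over the occupations.

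## S2. Order parameter in the three regimes

From here on, $\Psi\ge0$ is the ground state and $E$ is its energy.

### Superfluid

Let $u>0$ be the periodic ground state of $h$, with energy $e_0$. For $f$ vanishing at the walls,

$$\langle uf|(h-e_0)|uf\rangle=\int u^2|f'|^2.$$

The ratio $\max u/\min u$ depends only on $V$. By the min–max principle, the hard-wall levels satisfy $e_r-e_0\ge r^2/(CS^2)$.

As a trial state, put all atoms in the normalized orbital $\varphi\propto u\sin(x/S)$. Its one-body energy is at most $e_0+C/S^2$, and $\varphi^2\le C/S$. Since $w$ is integrable, $E\le N(e_0+C\eta)$ with $\eta=g+S^{-2}$.

The interaction is nonnegative, so $\operatorname{tr}(h-e_0)\gamma\le CN\eta$. Hence $1-\mathcal F_r\le C\eta S^2/r^2$. Choosing $r=\lceil S\eta^{1/3}\rceil$ in Eq. (7) gives $1-\Omega_1\le C\eta^{1/3}$, which proves (a). ∎

### Mott insulator

Put $\omega=\sqrt V$. Let $\chi$ be the normalized ground state of $h$ in one well with Neumann boundary conditions, and let $e$ be its energy. We use the standard asymptotics for a nondegenerate potential minimum [19]. For large $V$:

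- $e\le C\omega$, and the next level is at least $e+\omega$.
- $\int\chi^4$ lies between two positive multiples of $\sqrt\omega$.
- $\chi$ and $\chi'$ are exponentially small in $\omega$, in $L^2$, outside the central half of the well.

Set $U=cg\int\chi^4$ and $u_n=Un(n-1)/2$. For $n$ atoms in this well, let $\varepsilon_n$ be the lowest eigenvalue of $K+I$, where $K=\sum_i(h_i-e)$ and $I=cg\sum_{i<l}\delta(x_i-x_l)$.

First let $n\le2\nu+1$. Write a normalized state as $s\chi^{\otimes n}+\Phi$ with $\Phi\perp\chi^{\otimes n}$. Then $\kappa=\langle\Phi|K|\Phi\rangle\ge\omega\|\Phi\|^2$, and the kinetic energy of $\Phi$ is at most $\kappa+ne\|\Phi\|^2\le C\kappa$. The Sobolev bound

$$|f(y)|^2\le\omega^{-1/2}\|f'\|^2+(\omega^{1/2}+1)\|f\|^2$$

yields $\langle\Phi|I|\Phi\rangle\le C\kappa/\sqrt\omega$. By Cauchy–Schwarz for the nonnegative form $I$, the energy is at least

$$
\kappa+(1-\|\Phi\|^2)u_n-C\big(u_n\kappa/\sqrt\omega\big)^{1/2}\ge u_n+\kappa/2-C\sqrt\kappa\ge u_n-C.
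$$

For $n>2\nu+1$, averaging over subsets of $2\nu+1$ atoms and using $I\ge0$ gives $\varepsilon_n/n\ge\varepsilon_{2\nu+1}/(2\nu+1)\ge U\nu-C$. Now use the identity $u_n=u_\nu+U(\nu-\frac12)(n-\nu)+\frac U2(n-\nu)^2$. The two cases together show that, for all $n$,

$$
\varepsilon_n\ge u_\nu+U(\nu-\tfrac12)(n-\nu)+\tfrac U2|n-\nu|-Cn .
$$

Drop $w\ge0$ from $H$ and impose Neumann conditions between the wells. Since $\sum_j(n_j-\nu)=0$, we obtain

$$
E\ge Ne+\sum_j\langle\varepsilon_{n_j}\rangle\ge Ne+Su_\nu+\tfrac U2N\mathcal D_\nu-CN .
$$

For an upper bound, put $\nu$ atoms in each well in the orbital $\chi$, cut off smoothly near the edges. The cutoff error per atom is exponentially small. The dipolar energy is at most $CN$, because $w$ is bounded and decays as $r^{-3}$. Thus $E\le Ne+Su_\nu+CN$, and

$$\mathcal D_\nu\le C/U\le CV^{-1/4}.$$

Neumann bracketing also gives $e_1\ge e$ and $e_{S+1}\ge e+\omega$. Since $\operatorname{tr}h\gamma\le E$,

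$$1-\mathcal F_S\le CU/\omega\le CV^{-1/4}.$$

Equation (7) now gives $\Omega_\nu\le CV^{-1/8}$ and the stated bound on $\Omega_1$. Finally, $\sum_{k\le S}|\lambda_k-\nu|\le N(2\Omega_\nu+1-\mathcal F_S)$. This proves (b). ∎

### Crystal

Put $a=\pi/\nu$ and $e_{\rm cl}=\sum_{p\ge1}w(pa)$. Place one atom in each of $N$ disjoint symmetric bumps of half-width $ag^{-1/4}/4$, centered at $(i-\frac12)a$. In the Taylor expansion of $w$ the linear terms average to zero, and $|w''(r)|\le Cr^{-5}$. Hence

$$
E\le N(ge_{\rm cl}+C\sqrt g+V).\tag{S4}
$$

For the lower bound we use the classical convexity argument for equidistant chains [20], keeping its remainder. For $b\ge a$, let $R_b(r)=w(r)-w(b)-w'(b)(r-b)$. Direct calculation gives

$$
w''(r)=\frac{6r(2r^3-\alpha)}{(r^3+\alpha)^3},\qquad R_b(0)=\frac{b^3(b^3-2\alpha)}{\alpha(b^3+\alpha)^2}>0 .
$$

Thus $R_b$ is concave for $r^3\le\alpha/2$ and strictly convex beyond. It is positive on $[0,\infty)$ except for a double zero at $r=b$. In particular, $R_a(r)\ge(a-r)_+^2/C$.

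Order the positions and put $r_i=x_{i+1}-x_i$. Each gap occurs at most $p$ times in $\sum_i(x_{i+p}-x_i)$, so $\sum_{i\le N-p}(x_{i+p}-x_i-pa)\le p^2a$. Apply $R_{pa}\ge0$ to the $p$th neighbors, keeping the remainder for $p=1$. Since $w'(pa)<0$, and both $\sum_pp\,w(pa)$ and $\sum_pp^2|w'(pa)|$ converge,

$$
\sum_{i<l}w(x_l-x_i)\ge Ne_{\rm cl}-C+\frac1C\sum_i(a-r_i)_+^2 .
$$

Compare this with Eq. (S4) and apply Cauchy–Schwarz. Because $\sum_i(r_i-a)\le a$, we have $\sum_i|r_i-a|\le2\sum_i(a-r_i)_++a$. It follows that

$$
\Big\langle\sum_i|r_i-a|\Big\rangle\le CN\theta,\qquad\theta=(g^{-1/2}+V/g+1/N)^{1/2}.\tag{S5}
$$

Take as cells the intersections of the box with the intervals $[s+ja,s+(j+1)a)$. There are at most $N+1$ cells, so

$$
\sum_j|n_j-1|\le2\sum_j(n_j-1)_++1.\tag{S6}
$$

The sum on the right counts the neighboring pairs that share a cell. Its average over $s\in[0,a)$ is $\sum_i(1-r_i/a)_+$. The offset average of $\mathcal D_1$ is therefore at most $C\theta$, and Eq. (7) proves (c). ∎

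## S3. Natural occupations of a large crystal

We assume the hypotheses of Theorem 2, so that $E\le CgN$ and $\theta\le Cg^{-1/4}$. We first show that the density $\rho$ varies slowly on the scale $g^{-1/4}$. We then show that coherence is lost before the density changes appreciably.

### Smoothness of the density

**Lemma 2.** On the bulk $\mathcal B=[\sqrt g,\ \pi S-\sqrt g]$,

$$\int_{\mathcal B}|\rho'|\le CNg^{1/4}/\sqrt{\ln g}.$$

The proof is a quantitative version of the uncertainty argument of Ref. [12] against one-dimensional crystalline order.

*Proof.* Let $f(x)=\sin kx$ with $k=p/S$, where $p$ is an integer and $p_0=\lceil S/\sqrt g\rceil\le p\le S$. Define

$$
\Gamma_p=\sum_i\big[f(x_i)\partial_i+\tfrac12f'(x_i)\big],\qquad A_p=\sum_if(x_i)\operatorname{sgn}\rho'(x_i).
$$

*Step 1: a bound on $\Gamma_p\Psi$.* For small $t$, the map $y=x+tf(x)$ is a diffeomorphism of the box. With $J_i=1+tf'(x_i)$, define the normalized state $\Psi_t(y_1,\dots,y_N)=\Psi(x_1,\dots,x_N)\prod_iJ_i^{-1/2}$. Its energy is

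$$
E(t)=\sum_i\int J_i^{-2}\Big|\partial_i\Psi-\frac{tf''(x_i)}{2J_i}\Psi\Big|^2+\Big\langle V\sum_i\cos^2y_i+g\sum_{i<l}\Big[\frac{c\,\delta(x_i-x_l)}{J_i}+w(|y_i-y_l|)\Big]\Big\rangle .
$$

This function is smooth, and $E'(0)=0$ by minimality. We have $|f'|\le k\le1$, $|f''|\le k^2$ and $r^2w''(r)\le12w(r)$. Since also $gk^2\ge1$,

$$E''(0)\le Ck^2(E+N)+2VN\le CNgk^2.$$

Let $q$ be the nonnegative quadratic form of $H-E$, and put $W=-\sum_i\cos(kx_i)/k$. Integration by parts gives

$$q(\Phi,W\Psi)=-2\langle\Phi|\Gamma_p\Psi\rangle,\qquad q(W\Psi,W\Psi)=\int\rho f^2\le N.$$

For $\Phi=\Psi_t-\Psi$ we have $q(\Phi,\Phi)=E(t)-E$, and $\Phi/t\to-\Gamma_p\Psi$ in $L^2$. Cauchy–Schwarz for $q$ therefore yields

$$
2\|\Gamma_p\Psi\|^2\le\sqrt{NE''(0)/2}\le C\sqrt g\,p .\tag{S7}
$$

*Step 2: a bound on $A_p\Psi$.* Pointwise, $A_p^2\le|\sum_ie^{ipx_i/S}\operatorname{sgn}\rho'(x_i)|^2$. Extend the sum over $p$ to $|p|<2S$ with weights $2(1-|p|/2S)$. The resulting Fejér kernel is at most $CS/[1+(x_i-x_l)^2]$. For cells of length $a$, this gives

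$$
\sum_{p=p_0}^S\|A_p\Psi\|^2\le CS\sum_j\langle n_j^2\rangle\le CN^2.\tag{S8}
$$

The last step uses $\frac12gw(a)\sum_j\langle n_j(n_j-1)\rangle\le E$.

*Step 3: summing over wavelengths.* From $2\Psi\,\Gamma_p\Psi=\sum_i\partial_i[f(x_i)\Psi^2]$ we obtain

$$
2\langle A_p\Psi|\Gamma_p\Psi\rangle=\int f\,(f\rho)'\operatorname{sgn}\rho'\ge\int f^2|\rho'|-kN .
$$

Sum this with weights $1/p$. The total weight $\Lambda=\sum_{p=p_0}^S1/p$ equals $\frac12\ln g+O(1)$. For $x\in\mathcal B$, summation by parts gives

$$
\Big|\sum_{p=p_0}^S\frac{\cos(2px/S)}p\Big|\le\frac1{p_0\sin(x/S)}\le\frac\pi2,
$$

so that $\sum_p\sin^2(px/S)/p\ge\Lambda/2-1$ there. With Eqs. (S7) and (S8),

$$
\Big(\frac\Lambda2-1\Big)\int_{\mathcal B}|\rho'|\le N+2\Big(\sum_p\frac{\|\Gamma_p\Psi\|^2}{p^2}\Big)^{1/2}\Big(\sum_p\|A_p\Psi\|^2\Big)^{1/2}\le N+CNg^{1/4}\sqrt\Lambda .
$$

This proves the lemma. ∎

### Loss of coherence

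Put $\zeta=(\ln g)^{-1/8}$. Divide each cell of length $a$ into $L=\lceil g^{1/4}\zeta^2\rceil$ pixels of width $\ell=a/L$. Call the bond $(i,i+1)$ *good* if $x_i+a$ and $x_{i+1}$ lie in the same pixel, and let $N_b$ be the number of bad bonds.

For a random offset $s$, a bond is bad with probability at most $|r_i-a|/\ell$. By Eq. (S5) we can fix $s$ so that $\langle N_b\rangle\le CN\zeta^2$. Neighbors that share a cell form a bad bond, so Eq. (S6) gives $\mathcal D_1\le C\zeta^2$.

Let $Q$ project onto the $N$ leading natural orbitals and $P_j$ onto cell $j$. With $Q_j=P_jQP_j$ and $M_j=(1-P_j)QP_j$,

$$
\sum_{k\le N}\lambda_k=\sum_j\langle\hat M_j\rangle+\sum_j\langle\hat Q_j\rangle .\tag{S9}
$$

*Coherence between cells.* Lemma 1 with $m=1$ gives $|\langle\hat M_j\rangle|^2\le d_j\operatorname{tr}M_j^\dagger(3\gamma+1)M_j$. We have $\sum_j\operatorname{tr}M_j^\dagger M_j\le N$ and $\sum_jM_jM_j^\dagger=(Q-\sum_jQ_j)^2\le1$. The first sum in Eq. (S9) is thus at most $2N\sqrt{\mathcal D_1}\le CN\zeta$.

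*Coherence inside a cell.* Let $G_j$ be the indicator that cells $j$ and $j+1$ hold exactly one atom each, in pixels $L$ apart. If the three bonds joining atoms $i-1,\dots,i+2$ are good, then $G_j=1$ for the cell of atom $i$. Hence $\sum_jn_j(1-G_j)\le3N_b+3$. Since $0\le\hat Q_j\le n_j$,

$$
\sum_j\langle\hat Q_j\rangle\le2\sum_j\langle G_j\Psi|\hat Q_j|G_j\Psi\rangle+CN\zeta^2 .
$$

Moving the atom of cell $j$ to another pixel of that cell turns $G_j$ from one to zero. The one-body density matrix of $G_j\Psi$, restricted to cell $j$, is therefore block diagonal in the pixels. Each block has trace at most $\mu_j=\ell\sup_{\text{cell }j}\rho$, and the total trace is at most one. Consequently,

$$
\langle G_j\Psi|\hat Q_j|G_j\Psi\rangle\le\min(1,\mu_j\operatorname{tr}Q_j)\le\sqrt{\mu_j\operatorname{tr}Q_j}.
$$

The cells not contained in $\mathcal B$ contribute at most $C\sqrt g\le CN\zeta$. For the others, Lemma 2 gives

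$$
\sum_j\mu_j\le\ell\Big(\frac Na+\int_{\mathcal B}|\rho'|\Big)\le CN\zeta^2 .
$$

Since $\sum_j\operatorname{tr}Q_j=N$, Cauchy–Schwarz bounds their contribution by $CN\zeta$ as well. Equation (S9) is therefore at most $CN\zeta$, which proves Theorem 2. ∎
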